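\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\dd}{\,d}
\newcommand{\1}{\mathbf 1}

\title{A short proof of the entropic Gr{\"u}nbaum inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gr{\"u}nbaum's inequality bounds the mass that a log-concave random variable $X$ on $\RL$ can place on one side of its mean. Fradelizi, Gavalakis and Rapaport recently proved the sharp entropic version
$$
h(X)-\frac{e}{e-1}H_2(1/e)\le h(X|X\le \mathbb EX)\le h(X),
$$
where $h$ denotes differential entropy and $H_2$ binary entropy. They also obtained the upper bound for every R{\'e}nyi entropy, a sharp lower bound for min-entropy, and the equality cases. We give short, self-contained proofs of all these statements by working with the density as a function of the quantile.

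The main simplification is in the lower bound for differential entropy. One application of Chebyshev's integral inequality replaces the variational argument of the original proof, which used compactness, degrees of freedom and Fritz John multipliers.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a real random variable with log-concave density $f$ and distribution function $F$. Gr{\"u}nbaum's inequality \cite{grunbaum}, in its functional form (see \cite{lovasz}), reads
$$
\frac1e\le \mathbb P(X\le \mathbb EX)\le 1-\frac1e .
$$
Fradelizi, Gavalakis and Rapaport \cite{FGR} found analogues in which mass is replaced by entropy. To state them, write
$$
h_\alpha(X)=\frac1{1-\alpha}\log\int_{\{f>0\}}f(x)^\alpha\dd x
$$
for the R{\'e}nyi entropy of order $\alpha\in[0,\infty)\setminus\{1\}$. The orders $1$ and $\infty$ are the differential entropy and the min-entropy,
$$
h_1(X)=h(X)=-\int_{\RL} f\log f
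\quad\text{and}\quad
h_\infty(X)=-\log\|f\|_\infty .
$$
We also write $H_2(t)=-t\log t-(1-t)\log(1-t)$.

The purpose of this note is to give simpler proofs of the two main theorems of \cite{FGR}. The first concerns truncation at an arbitrary point.

\begin{theorem}[{\cite[Theorem 1]{FGR}}]\label{upperTh}
Let $X$ have a log-concave density on $\RL$ and suppose that $\mathbb P(X\le m)>0$. Then
\begin{equation}\label{upper}
h_\alpha(X|X\le m)\le h_\alpha(X)\qquad\text{for all }\alpha\in[0,\infty].
\end{equation}
For a given $\alpha\in(0,\infty]$, equality holds exactly when $\mathbb P(X\le m)=1$ or $X$ has density $\lambda e^{\lambda(x-M)}\1_{\{x\le M\}}$ for some $\lambda>0$ and $M\ge m$.
\end{theorem}

The second limits the loss of entropy when the cut is made at the mean.

\begin{theorem}[{\cite[Theorem 2]{FGR}}]\label{lowerTh}
Let $X$ have a log-concave density on $\RL$ and mean zero, and let $X^-:=(X|X\le0)$. Then, for $\alpha\in\{1,\infty\}$,
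\begin{equation}\label{lower}
h_\alpha(X^-)\ge h_\alpha(X)-C_\alpha,
\end{equation}
where
$$
C_1=\frac e{e-1}H_2(1/e)\quad\text{and}\quad C_\infty=\log(1+\sqrt2).
$$
For $\alpha=1$, equality holds exactly for the centered exponential densities
$$
\lambda e^{-\lambda x-1}\1_{\{x\ge-1/\lambda\}},\qquad\lambda>0 .
$$
For $\alpha=\infty$, it holds exactly for the centered log-concave densities that are exponential on $(-\infty,0]$ and constant on the rest of their support, namely
\begin{equation}\label{minextremal}
(\sqrt2-1)\,\lambda e^{\lambda\min\{x,0\}}\1_{\{x\le\sqrt2/\lambda\}},\qquad\lambda>0 .
\end{equation}
\end{theorem}

In \cite{FGR}, Theorem \ref{upperTh} is first proved for $\alpha=1$, from a comparison between $h$ and $h_\infty$. The other finite positive orders are reached by differentiating in $\alpha$, and the equality cases require a rigidity result for that comparison. The longest argument is the one for Theorem \ref{lowerTh} with $\alpha=1$, which goes through a constrained entropy minimization on a half-line. A minimizer is obtained by approximation and compactness. The degrees of freedom method of \cite{fradeliziguedon} shows that it has at most three log-affine pieces, and the Fritz John conditions reduce these to one.

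Our proofs use only the concavity of the \emph{profile} $I=f\circ F^{-1}$ on $(0,1)$. In Section \ref{upperSec} we note that truncation increases the profile pointwise, which gives Theorem \ref{upperTh} for all orders at once.

In Section \ref{lowerSec} we prove Theorem \ref{lowerTh}, first for min-entropy and then for differential entropy. The new step is Proposition \ref{keyProp}. It rests on the fact that
$$
\frac{u}{I(u)}\qquad\text{and}\qquad\frac{I(u)}{1-u}
$$
are both non-decreasing, while their product does not depend on $f$. Jensen's inequality and the centering assumption bound $h(X)-h(X^-)$ in terms of the product of the integrals of these two functions over $(0,F(0))$. Chebyshev's inequality passes to the integral of their product, and $I$ cancels. What remains is an explicit increasing function of $F(0)$. No result of \cite{FGR} is used.

\medskip

\textbf{Connections with earlier work.} The concavity of the profile can be found in Bobkov \cite[Proposition A.1]{bobkov}, and it was applied to entropy bounds in \cite{bobkovmadiman}. The pointwise comparison behind Theorem \ref{upperTh} is also known: it is equivalent to Mailhot's result \cite{mailhot} that $X|X\le m$ increases with $m$ in the dispersive order when $F$ is log-concave (see the account in \cite{chen}). Writing the entropy of a truncated distribution in terms of hazard rates or quantiles is standard in reliability theory \cite{ebrahimi,nanda}.

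For min-entropy, our proof of \eqref{lower} is a streamlined form of the one in \cite{FGR}. It uses the same two moment estimates, which are immediate in terms of $I$, and avoids the division into cases. For differential entropy, we keep from \cite{FGR} the idea of splitting at the mean and comparing the discarded part with an exponential, which appears here as one use of Jensen's inequality. The difference lies in the treatment of the retained part.

\subsection*{Statement on the use of A.I.}

The arguments and the text of this note were produced by an A.I. system (Claude).

\section{Truncation raises the profile and lowers R{\'e}nyi entropies}\label{upperSec}

We collect the properties of the profile in Section \ref{profileSec} and deduce Theorem \ref{upperTh} in Section \ref{renyiSec}.

\subsection{The profile of a log-concave density}\label{profileSec}

On the open interval $\{0<F<1\}$, the function $\log f$ is finite and concave, so $f$ is positive and locally Lipschitz. Hence $F$ maps this interval bijectively onto $(0,1)$, with a $C^1$ inverse $Q$. The profile of $X$ is
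$$
I(u):=f(Q(u))=\frac1{Q'(u)},\qquad 0<u<1 .
$$
It determines $Q$ up to an additive constant, and so determines the law of $X$ up to translation. In particular, the profiles $\lambda u$ and $\lambda(1-u)$ correspond to the exponential densities $\lambda e^{\lambda(x-M)}\1_{\{x\le M\}}$ and $\lambda e^{-\lambda(x-M)}\1_{\{x\ge M\}}$, respectively.

\begin{lemma}\label{profileLemma}
The profile $I$ extends to a continuous, non-negative, concave function on $[0,1]$. The functions
$$
\frac u{I(u)}\quad\text{and}\quad r(u):=\frac{I(u)}{1-u}
$$
are non-decreasing on $(0,1)$.
\end{lemma}

\begin{proof}
The function $I$ is locally Lipschitz, and by the chain rule its right derivative is $(\log f)'_+\circ Q$, which is non-increasing. So $I$ is concave on $(0,1)$. Being positive, it has finite non-negative limits at $0$ and $1$. Concavity now gives $I(tu)\ge tI(u)$ and $I(1-tu)\ge tI(1-u)$ for $t,u\in[0,1]$, which are the two monotonicity statements.
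\end{proof}

The substitution $x=Q(u)$ gives
\begin{equation}\label{entropyformulas}
\begin{gathered}
h_\alpha(X)=\frac1{1-\alpha}\log\int_0^1I^{\alpha-1}\qquad(\alpha\ne1,\infty),\\
h(X)=-\int_0^1\log I,\qquad h_\infty(X)=-\log\max_{[0,1]} I .
\end{gathered}
\end{equation}
These quantities are finite for $\alpha>0$, because $I$ is bounded and, by concavity, $I(u)\ge 2I(1/2)\min\{u,1-u\}$.

\subsection{The upper bound and its equality cases}\label{renyiSec}

\begin{proof}[Proof of Theorem \ref{upperTh}]
Let $p=F(m)$. The variable $X|X\le m$ has density $f/p$ on $(-\infty,m]$ and quantile function $u\mapsto Q(pu)$. Its profile is therefore
\begin{equation}\label{truncatedprofile}
I_p(u)=\frac{I(pu)}p .
\end{equation}
By Lemma \ref{profileLemma}, $I_p\ge I$. Each expression in \eqref{entropyformulas} is non-increasing in $I$, and \eqref{upper} follows.

If $p=1$ or $I(u)=\lambda u$, then $I_p=I$ and equality holds. Conversely, suppose that $p<1$ and that equality holds for some $\alpha\in(0,\infty]$. We claim that
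$$
I(p)=pI(1).
$$
If $\alpha<\infty$, the integrals in \eqref{entropyformulas} are finite, so equality forces the continuous functions $I_p$ and $I$ to coincide, and we take $u=1$. If $\alpha=\infty$, let $u_0\in[0,1]$ be a maximum point of $I$. Equality means that $\max_{[0,p]}I=pI(u_0)$. Hence $u_0>p$ and
$$
pI(u_0)\ge I(p)\ge\frac p{u_0}I(u_0),
$$
which gives $u_0=1$ and the claim.

The function $I(u)-uI(1)$ is concave and non-negative on $[0,1]$, and it vanishes at the interior point $p$. It therefore vanishes identically. Thus $I(u)=\lambda u$, and $X$ has density $\lambda e^{\lambda(x-M)}\1_{\{x\le M\}}$, with $M>m$ because $p<1$.
\end{proof}

\section{Proof of the lower bounds for differential and min-entropy}\label{lowerSec}

Throughout this section $\mathbb EX=0$, and we put $p=F(0)\in(0,1)$ and $q=1-p$. The profile of $X^-$ is given by \eqref{truncatedprofile}. The centering assumption says that $\int_{-\infty}^0F=\int_0^\infty(1-F)$. Calling this common value $\mu$ and substituting $x=Q(u)$, we obtain
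\begin{equation}\label{centering}
\mu=\int_0^p\frac u{I(u)}\dd u=\int_p^1\frac{1-u}{I(u)}\dd u .
\end{equation}

We begin with min-entropy.

\begin{proof}[Proof of Theorem \ref{lowerTh} for $\alpha=\infty$]
Let $S_-=\max_{[0,p]}I$ and $S_+=\max_{[p,1]}I$. The larger of these numbers is $\max I$ and, by concavity, the smaller is $I(p)$. Hence
$$
\rho:=\frac{S_-}{\max I}=\frac{I(p)}{S_+}\le1 .
$$
Since $I\le S_+$ on $[p,1]$ and $u/I(u)\le p/I(p)$ on $(0,p]$, identity \eqref{centering} gives
\begin{equation}\label{moments}
\frac{q^2}{2S_+}\le\mu\le\frac{p^2}{I(p)} .
\end{equation}
Thus $q/p\le\sqrt{2/\rho}$, and
$$
e^{h_\infty(X)-h_\infty(X^-)}=\frac\rho p=\rho+\rho\,\frac qp\le\rho+\sqrt{2\rho}\le1+\sqrt2 .
$$

Equality holds exactly when $\rho=1$ and both bounds in \eqref{moments} are attained. The bounds are attained exactly when $I$ is constant on $[p,1]$ and $u/I(u)$ is constant on $(0,p]$. This means that $I(u)=\lambda\min\{u,p\}$ for some $\lambda>0$, and then $\rho=1$ automatically. Since $Q(p)=0$, this profile corresponds to the density $\lambda pe^{\lambda\min\{x,0\}}$ on $(-\infty,q/(\lambda p)]$. It is centered exactly when $q=\sqrt2\,p$, which gives \eqref{minextremal}.
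\end{proof}

We turn to differential entropy. For $0<t<1$, define
\begin{gather*}
A(t):=\int_0^t\frac u{1-u}\dd u=-\log(1-t)-t,\\
\Psi(t):=\frac{H_2(t)}t+(1-t)\log\frac{A(t)}{1-t},
\end{gather*}
and put $p_*:=1-1/e$. Note that $A(t)\le1-t$ if and only if $t\le p_*$, with equality exactly at $p_*$. We need Gr{\"u}nbaum's inequality together with its equality case, and include the short proof.

\begin{lemma}[Gr{\"u}nbaum's inequality]\label{grunbaumLemma}
We have $p\le p_*$, with equality if and only if $r$ is constant.
\end{lemma}

\begin{proof}
Since $r$ is non-decreasing, \eqref{centering} gives
$$
\frac{A(p)}{r(p)}\le\int_0^p\frac{u}{1-u}\,\frac{du}{r(u)}=\mu=\int_p^1\frac{du}{r(u)}\le\frac q{r(p)} .
$$
So $A(p)\le 1-p$, with equality if and only if $r\equiv r(p)$.
\end{proof}

The main estimate, whose proof closes the section, bounds the loss of entropy in terms of $p$ alone.

\begin{proposition}\label{keyProp}
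We have $h(X)-h(X^-)\le\Psi(p)$, with equality if $r$ is constant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{lowerTh} for $\alpha=1$]
We check that $\Psi$ is strictly increasing on $(0,p_*]$. Write $A=A(t)$. From $A'=t/(1-t)$ and $(H_2(t)/t)'=t^{-2}\log(1-t)=-(A+t)/t^2$, we get
$$
\Psi'(t)=(A+t)\Bigl(\frac1A-\frac1{t^2}\Bigr)+\log\frac{1-t}A .
$$
For $t\le p_*$ the logarithm is non-negative. The first term is positive, because $A(t)/t^2=\sum_{k\ge0}t^k/(k+2)$ is increasing and equals $e/(e-1)^2<1$ at $p_*$.

Proposition \ref{keyProp} and Lemma \ref{grunbaumLemma} now give
$$
h(X)-h(X^-)\le\Psi(p)\le\Psi(p_*)=\frac{H_2(p_*)}{p_*}=C_1 .
$$
If $r$ is constant, both inequalities are equalities. Otherwise $p<p_*$ and the second one is strict. Finally, $r\equiv\lambda$ means that $I(u)=\lambda(1-u)$, and the centered density with this profile is $\lambda e^{-\lambda x-1}\1_{\{x\ge-1/\lambda\}}$.
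\end{proof}

\begin{proof}[Proof of Proposition \ref{keyProp}]
Insert $I(u)=(1-u)r(u)$ in \eqref{entropyformulas} and \eqref{truncatedprofile}. Since $\int_0^1\log(1-pu)\dd u=-1-\frac qp\log q$ and $\int_0^1\log(1-u)\dd u=-1$, we find
\begin{align*}
h(X)-h(X^-)
&=\int_0^1\log\frac{1-pu}{p(1-u)}\dd u+\frac1p\int_0^p\log r-\int_0^1\log r\\
&=\frac{H_2(p)}p+q\left(\frac1p\int_0^p\log r+\frac1q\int_p^1\log\frac1r\right).
\end{align*}
Apply Jensen's inequality \eqref{jensen} to each of the two averages. As $\int_p^11/r=\mu$ by \eqref{centering}, this yields
\begin{equation}\label{afterjensen}
h(X)-h(X^-)\le\frac{H_2(p)}p+q\log\left(\frac1q\cdot\frac\mu p\int_0^pr\right).
\end{equation}
Now use the other expression for $\mu$ in \eqref{centering}. The two functions in Lemma \ref{profileLemma} are positive and non-decreasing on $(0,1)$, hence bounded on $(0,p)$, and Chebyshev's inequality \eqref{chebyshev} gives
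\begin{equation}\label{cancellation}
\frac\mu p\int_0^pr
=\frac1p\int_0^p\frac u{I(u)}\dd u\int_0^p\frac{I(u)}{1-u}\dd u
\le\int_0^p\frac u{1-u}\dd u=A(p).
\end{equation}
Substituting \eqref{cancellation} in \eqref{afterjensen} proves the inequality. When $r$ is constant, both \eqref{afterjensen} and \eqref{cancellation} are equalities.
\end{proof}

\section*{Appendix}

\subsection*{Two classical integral inequalities}

Let $J$ be an interval of length $|J|\in(0,\infty)$. If $\varphi>0$ and both $\varphi$ and $\log\varphi$ are integrable on $J$, Jensen's inequality for the logarithm is
\begin{equation}\label{jensen}
\frac1{|J|}\int_J\log\varphi\le\log\left(\frac1{|J|}\int_J\varphi\right).
\end{equation}
If $\varphi$ and $\psi$ are bounded and non-decreasing on $J$, Chebyshev's integral inequality is
\begin{equation}\label{chebyshev}
\frac1{|J|}\int_J\varphi\int_J\psi\le\int_J\varphi\psi .
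\end{equation}
It follows by integrating $(\varphi(u)-\varphi(v))(\psi(u)-\psi(v))\ge0$ over $J\times J$.

\end{document}
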